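\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\title{Persuasion and Verification without Concavification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Lukyanov and Safaryan's characterization of the optimal experiment when a sender pays for public information and receivers can pay to verify the state. Two elementary bounds, one of them Cantelli's inequality, reduce the sender's problem to minimizing $A/x+Bx$ on an interval. The optimal experiment, its uniqueness, and all the regime boundaries follow from this minimization. The same payoff identities also yield their two results on heterogeneous receivers. In particular, we prove that cheaper verification can leave every threshold type worse informed by exhibiting the garbling. The argument takes no limits, allows atoms, and gives explicit conditions on the dispersion of thresholds.
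\end{abstract}

\section{Introduction}\label{sec:intro}
A seller who pays for a public test of its product knows that some buyers will run tests of their own. These private checks cost the seller customers after a good report and win it customers after a bad one. How informative should the public test be, and how should it change when checking becomes cheaper?

\citet{LS2026}, henceforth LS, answer these questions in a binary-state model in which an experiment costs a multiple of the variance of the posterior. Their main characterization, Proposition~1, gives the optimal experiment at all costs of disclosure and verification when receivers have a common decision threshold. Cheaper verification weakly increases disclosure if public information is cheap and weakly reduces it if public information is expensive. In the latter case the sender may gain. Their proof divides the parameters into five regions and a boundary case. In each region it proposes a supporting line and checks it against both branches of a discontinuous payoff.

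We prove the whole proposition without constructing these lines. Favorable private discoveries refund part of the sender's variance cost, and the argument depends only on the sign of the net cost. If it is positive, the sender wants the smallest variance compatible with a given probability of good news, which is the problem solved by Cantelli's inequality. Otherwise the sender wants the posterior with the highest payoff per unit of belief. Either bound is proved in one line, and either leaves a function $A/x+Bx$ to be minimized on an interval. The different regimes record whether the minimizer is interior or an endpoint, so they need no separate arguments.

We then apply the same identities to the two propositions of LS on heterogeneous thresholds. For their smooth family of distributions, Jensen's inequality replaces the construction of the concave envelope. For their welfare theorem, Chebyshev's inequality shows that the sender stops disclosing, and one comparison of inspection probabilities gives both the Blackwell ranking and the welfare loss. This replaces their uniform limits and call transforms, and it proves a somewhat stronger statement.

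Section~\ref{sec:model} sets out the model and the two identities. Section~\ref{sec:benchmark} states the main result, Section~\ref{sec:heterogeneity} turns to heterogeneous thresholds, and Section~\ref{sec:discussion} comments on scope. The appendix contains the proofs, which use no result of LS. Our propositions are numbered as theirs are.

\subsection{Related literature}\label{sec:literature}
The framework is that of \citet{KG2011}, with costly experiments as in \citet{GK2014}. The usual solution method is concavification. When there is no verification and information is free, the sender's problem is the prosecutor's example of \citet{KG2011}, whose value is the bound in Markov's inequality. Our proof extends this reading of the example to a problem that also involves the variance.

The closest work is LS. The model and the three propositions are due to them, apart from the sharpening of Proposition~\ref{prop:loss}, and we know of no earlier proofs other than theirs. We also borrow the ratio of payoff to posterior, which they use mainly for heterogeneous thresholds. Our location of the initial optimum in Proposition~\ref{prop:loss} follows theirs. Once an optimum has been found, our sign calculations in Propositions~\ref{prop:benchmark} and~\ref{prop:smooth} are essentially theirs as well. \citet{MM2023} and \citet{GM2026} study persuasion of receivers who can acquire information in other models. The first has flexible acquisition, and the second has a continuum of qualities and a general distribution of verification costs.

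The tools are classical. The one-sided variance bound and its two-point extremal laws go back to \citet{Cantelli1929}. \citet{Pinelis2010} recalls this bound and the method of proving such bounds by quadratic majorants. A supporting line in LS amounts to a quadratic majorant of expected acceptance, so their approach is dual to ours. Weighting posteriors by their ratio to the prior is a standard change of measure; see \citet{AC2016} and \citet{DS2024}. Our garbling adapts the familiar way of degrading an erasure channel by erasing more often.

\section{Model and payoff identities}\label{sec:model}
The state $\theta\in\{0,1\}$ equals one with probability $\pi\in(0,1/2)$. Put $D=1/2-\pi$. A sender commits to a public experiment, identified with the law $\Pi$ of the posterior $\mu$ that $\theta=1$. The feasible laws are those on $[0,1]$ with mean $\pi$. The sender earns the fraction of receivers who accept and pays $\kappa\Var(\mu)$, where $\kappa\geq0$.

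Each receiver has a private threshold $t\in(0,1)$ with distribution $F$ and a private inspection cost that is uniform on $[0,1/r]$, where $0<r\leq2$. Thresholds, costs, and the state are independent. Thus raising $r$ makes verification cheaper. Having seen $\mu$, a receiver may pay her cost to observe $\theta$ privately. She then loses $2t$ if she accepts in state zero and $2(1-t)$ if she rejects in state one. Ties are resolved in favor of acceptance. Every $F$ considered below has mean $1/2$.

\subsection{Two expressions for the sender's payoff}
A receiver who does not inspect accepts when $\mu\geq t$ and expects to lose
\[
q(t,\mu)=2\min\{(1-t)\mu,\ t(1-\mu)\}\leq1/2.
\]
Type $t$ therefore inspects with probability $rq(t,\mu)$ and accepts with probability
\begin{equation}\label{eq:st}
s_t(\mu)=\begin{cases}2r(1-t)\mu^2,&\mu<t,\\ 1-2rt(1-\mu)^2,&\mu\geq t.\end{cases}
\end{equation}
Let $s=\int s_t\dd F(t)$. The sender maximizes $U(\Pi)=\E s(\mu)-\kappa\Var(\mu)$, and $V$ denotes the optimal value.

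Since $s(0)=0$, we can write
\begin{equation}\label{eq:ratio}
U(\Pi)=\kappa\pi^2+\pi\int_{(0,1]}g(\mu)\,\frac\mu\pi\dd\Pi(\mu),
\qquad g(\mu)=\frac{s(\mu)}\mu-\kappa\mu.
\end{equation}
The weights $(\mu/\pi)\dd\Pi$ have total mass one. They are the law of $\mu$ conditional on $\theta=1$, so the sender maximizes an average of $g$ over the nonzero posteriors.

For the second expression, subtract the first line of \eqref{eq:st} from the second and use $t(1-\mu)^2+(1-t)\mu^2=t(1-t)+(\mu-t)^2$. The first line, averaged over all $t$, is $r\mu^2$. Hence, with $t\sim F$ independent of $\mu$,
\begin{equation}\label{eq:net}
U(\Pi)=r\pi^2-(\kappa-r)\Var(\mu)
+\E\Bigl[\ind\{\mu\geq t\}\bigl(1-2rt(1-t)-2r(\mu-t)^2\bigr)\Bigr].
\end{equation}
The sender pays the net price $\kappa-r$ for variance, collects a prize for reaching a receiver's threshold, and is penalized for overshooting it.

\subsection{Information and welfare}
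For $x\leq\pi\leq y$, write $\Pi[x,y]$ for the law on $\{x,y\}$ with mean $\pi$. If either point is $\pi$, this is the uninformative experiment, called pooling. One experiment is a garbling of another exactly when its posterior law gives every convex function a weakly smaller expectation \citep{Blackwell1953}. The garbling is strict if the two laws differ. The expectation of a convex function under $\Pi[x,y]$ is the height at $\pi$ of its chord over $[x,y]$. Widening the interval therefore makes the experiment more informative.

The final experiment of type $t$ consists of the public signal and the result of her inspection, if any. As in LS, all comparisons for type $t$ are made before her cost is drawn. With $q=q(t,\mu)$, her inspection probability, inspection expenditure, and total loss including expenditure are
\begin{equation}\label{eq:welfare}
\Lambda=r\,\E q,\qquad E=\frac r2\,\E q^2,\qquad L=\E\Bigl[q\Bigl(1-\frac{rq}2\Bigr)\Bigr].
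\end{equation}
These are the expectations of $\ind\{c\leq q\}$, $c\ind\{c\leq q\}$, and $\min\{c,q\}$ for a cost $c$ uniform on $[0,1/r]$.

\section{A single decision threshold}\label{sec:benchmark}
The main result describes the optimal experiment when all receivers have the same preferences and differ only in their inspection costs.

\begin{proposition}[LS]\label{prop:benchmark}
Suppose that $t=1/2$ for every receiver.
\begin{enumerate}[label=(\roman*)]
\item For $0\leq\kappa<2$, the only optimum is $\Pi[0,y]$, with
\begin{equation}\label{eq:y}
y=\begin{cases}1/2,&r\leq(\kappa+4)/3,\\ \sqrt{(r-1)/(r+\kappa)},&r>(\kappa+4)/3.\end{cases}
\end{equation}
Its informativeness is nondecreasing in $r$, and strictly increasing where $r>(\kappa+4)/3$. The value $V$ is strictly decreasing in $r$.
\item For $\kappa>2$, the only optimum is $\Pi[\ell,1/2]$, with
\begin{equation}\label{eq:ell}
\ell=\min\left\{\pi,\max\left\{0,\frac12-\sqrt{\frac{1-r/2}{\kappa-r}}\right\}\right\}.
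\end{equation}
Its informativeness is nonincreasing in $r$. Where $0<\ell<\pi$, it is strictly decreasing, and $V_r$ has the sign of $\ell-\ell_c$, where
\[
\ell_c=\frac{\sqrt{1+16D\pi}-1}{8D}.
\]
\item For $\kappa=2>r$, the only optimum is $\Pi[0,1/2]$. For $\kappa=r=2$, the optima are exactly the feasible laws on $[0,1/2]$.
\end{enumerate}
\end{proposition}

Although the statement divides at $\kappa=2$, the proof in Appendix~\ref{app:benchmark} divides at $\kappa=r$. If $\kappa>r$, fix the probability that $\mu\geq1/2$. This fixes the prize in \eqref{eq:net}, and a single two-point law minimizes both the variance and the overshoot. Only the probability remains to be chosen. If $\kappa\leq r$, then $g$ is nondecreasing up to $1/2$, and by \eqref{eq:ratio} only its maximizer on $[1/2,1]$ remains to be found.

\section{Heterogeneous decision thresholds}\label{sec:heterogeneity}
Neither \eqref{eq:ratio} nor \eqref{eq:net} requires a common threshold. We now use them for the two classes of distributions that LS analyze in their Propositions~2 and~3.

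\subsection{A smooth family}
For $0<\alpha\leq1$, let $F_\alpha(t)=(1-\alpha)t+\alpha(3t^2-2t^3)$ and $K=\kappa/\alpha$. Define
\[
\chi(y)=(1-y)(8y^2-7y+1),\qquad T(y)=3-K-4y+r\chi(y).
\]
The zeros of $\chi$ in $(0,1)$ are $u=(7-\sqrt{17})/16$ and $v_*=(7+\sqrt{17})/16$. Put $K_\pm=(5\pm\sqrt{17})/4$ and $K_P=3-4\pi+r\chi(\pi)$.

\begin{proposition}[LS]\label{prop:smooth}
Suppose that $F=F_\alpha$.
\begin{enumerate}[label=(\roman*)]
\item The optimum is unique. It is pooling if $K\geq K_P$. Otherwise it is $\Pi[0,y]$, where $y>\pi$ is the only zero of $T$ in $[0,1]$.
\item Let $K<K_P$. Then $y_r<0$ for $K\in(K_-,K_+)$ and $y_r>0$ for $K\notin[K_-,K_+]$. Moreover, $y=v_*$ if $K=K_-$, $y=u$ if $K=K_+$, and $K>K_+$ implies $\pi<u$.
\item Public information is nonincreasing in $\kappa$ and, for fixed $\kappa>0$, nondecreasing in $\alpha$. Both effects are strict where $K<K_P$.
\item If $K<K_P$, then $V_r$ has the sign of $K-(1-r/4)$. Under pooling, $V_r>0$.
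\end{enumerate}
\end{proposition}

In this family $g$ is strictly concave. Jensen's inequality in \eqref{eq:ratio} then implies that the good state should generate a single posterior. Pooling is the case in which that posterior is the prior.

\subsection{Cheaper verification can garble every type's information}
The last result concerns thresholds in a band $[a,b]=[1/2-\delta,1/2+\delta]$, where $0\leq\delta<D$.

\begin{proposition}[LS, with explicit conditions]\label{prop:loss}
Let $0<r_1<r_2\leq2<\kappa$, and suppose that
\begin{align}
1-2r_2ab&<(\kappa-r_2)(a-\pi)^2,\label{eq:c1}\\
r_1a^2+\kappa b^2&<1,\label{eq:c2}\\
r_2\pi b^3&<r_1a^4.\label{eq:c3}
\end{align}
Let $F$ be any distribution on $[a,b]$ with mean $1/2$, and let $r$ rise from $r_1$ to $r_2$.
\begin{enumerate}[label=(\roman*)]
\item At $r_1$ an optimum exists, and every optimum has an atom at zero and its remaining mass in $[a,b]$. At $r_2$ the only optimum is pooling.
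\item Whichever optimum is used at $r_1$, every type $t\in[a,b]$ inspects strictly more often and has a strictly larger total loss at $r_2$. Her new final experiment is a strict garbling of her old one.
\item Every type spends strictly less on inspection, and $V$ strictly falls.
\end{enumerate}
\end{proposition}

LS assume $2<\kappa<4(1-\pi)$ and $4\pi<r_1<4-\kappa$. They obtain these conclusions for atomless $F$, sufficiently small $\delta$, and $r_2$ equal or sufficiently close to $2$. Their assumptions give $r_1<2$, and at $(\delta,r_2)=(0,2)$ conditions \eqref{eq:c1}--\eqref{eq:c3} become
\[
\kappa>2,\qquad r_1+\kappa<4,\qquad r_1>4\pi.
\]
Being strict, the conditions hold for all nearby $(\delta,r_2)$. Proposition~\ref{prop:loss} thus contains their result. It also certifies particular cases, such as $\pi=0.1$, $\kappa=2.2$, $r_1=1$, $r_2=2$, and $[a,b]=[0.45,0.55]$.

The information loss has a direct explanation. Initially, bad news reveals the state, and good news leaves a receiver so close to indifference that she is likely to inspect. After either kind of news she is more likely to know the state than she will be under pooling. She can therefore reproduce her later information by forgetting some of what she knows.

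\section{Discussion}\label{sec:discussion}
We have obtained all three propositions of LS on independent verification from two expressions for the sender's payoff. The first holds whenever nobody accepts at posterior zero. The second uses uniform inspection costs, which make the value of favorable discoveries quadratic in the posterior, like the cost of disclosure. With other cost distributions the two need not combine into a single price of variance.

Conditions \eqref{eq:c1}--\eqref{eq:c3} are sufficient, and we do not claim that they are necessary. We have also not treated the extension in which receivers share their findings, which is the subject of Propositions~4 and~5 of LS.

\appendix
\section{Preliminaries}\label{app:prelim}
We use two elementary facts. First, for $B>0$ and real $A$, the function $A/x+Bx$ on $x>0$ strictly decreases up to $\sqrt{\max\{A,0\}/B}$ and strictly increases afterward. On a compact interval of positive numbers, its only minimizer is the point nearest to this square root.

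Second, $U(\Pi)$ is affine in $r$ by \eqref{eq:st}. Call its slope $W(\Pi)$. If $\Pi$ and $\Pi'$ are optimal at $r<r'$, then using each in place of the other gives
\begin{equation}\label{eq:slope}
W(\Pi)\leq\frac{V(r')-V(r)}{r'-r}\leq W(\Pi').
\end{equation}
In particular, $V_r=W(\Pi)$ wherever the slope at the optimum is continuous in $r$.

\section{Proof of Proposition~\ref{prop:benchmark}}\label{app:benchmark}
\subsection{The case \texorpdfstring{$\kappa>r$}{kappa > r}}
Take a feasible $\Pi$, and put $p=\Prb(\mu\geq1/2)$ and $h=D/(1-p)$. Markov's inequality gives $p\leq2\pi$, so $h\in[D,1/2]$. By Cauchy--Schwarz,
\[
D=\E\bigl[\tfrac12-\mu\bigr]\leq\E\bigl[(\tfrac12-\mu)\ind\{\mu<\tfrac12\}\bigr]
\leq\sqrt{(\Var(\mu)+D^2)(1-p)}.
\]
Thus $\Var(\mu)\geq D(h-D)$, which is Cantelli's inequality. Equality holds exactly when $1/2-\mu$ is almost surely a multiple of $\ind\{\mu<1/2\}$, that is, when $\Pi=\Pi[1/2-h,1/2]$. This law also has no overshoot. Hence \eqref{eq:net} gives
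\[
U(\Pi)\leq r\pi^2-(\kappa-r)D(h-D)+\Bigl(1-\frac r2\Bigr)\Bigl(1-\frac Dh\Bigr)
=C-D\left[\frac{1-r/2}h+(\kappa-r)h\right],
\]
where $C$ does not depend on $h$. For each $h\in[D,1/2]$ the bound is attained by $\Pi[1/2-h,1/2]$ and by no other law. The bracket is minimized only at the point of $[D,1/2]$ nearest to $\sqrt{(1-r/2)/(\kappa-r)}$. The only optimum is therefore $\Pi[\ell,1/2]$, with $\ell$ as in \eqref{eq:ell}.

\subsection{The case \texorpdfstring{$\kappa\leq r$}{kappa <= r}}
By \eqref{eq:st},
\begin{equation}\label{eq:g}
g(\mu)=\begin{cases}(r-\kappa)\mu,&\mu<1/2,\\[3pt]
2r-\left[\dfrac{r-1}\mu+(r+\kappa)\mu\right],&\mu\geq1/2.\end{cases}
\end{equation}
On $[1/2,1]$ the bracket is minimized only at the point $y<1$ given by \eqref{eq:y}. For $\mu<1/2$,
\[
g(1/2)-g(\mu)=(2-r)+(r-\kappa)(1/2-\mu),
\]
which is positive unless $\kappa=r=2$. So $g$ is maximized only at $y$, except that at $\kappa=r=2$, where $y=1/2$, its set of maximizers is $(0,1/2]$. By \eqref{eq:ratio}, $U(\Pi)\leq\kappa\pi^2+\pi g(y)$, with equality exactly when almost every nonzero posterior maximizes $g$. The only optimum is therefore $\Pi[0,y]$, except that at $\kappa=r=2$ the optima are the feasible laws on $[0,1/2]$.

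If $r<\kappa\leq2$, then \eqref{eq:ell} gives $\ell=0$ and \eqref{eq:y} gives $y=1/2$, so the two formulas name the same experiment. The two cases thus identify all the optima in (i)--(iii).

\subsection{The response to cheaper verification}
Write
\[
\frac{r-1}{r+\kappa}=1-\frac{1+\kappa}{r+\kappa},\qquad
\frac{1-r/2}{\kappa-r}=\frac12-\frac{\kappa-2}{2(\kappa-r)}.
\]
The first ratio strictly increases with $r$, and the second strictly decreases if $\kappa>2$. So $y$ and $\ell$ are nondecreasing in $r$, strictly in the stated regions. This widens $[0,y]$ and narrows $[\ell,1/2]$, which proves the information comparisons.

In (i), $W(\Pi[0,y])=-\pi(1-y)^2/y<0$, so $V$ strictly decreases by \eqref{eq:slope}. In (ii), $\ell$ is continuous in $r$, and \eqref{eq:slope} gives
\[
V_r=W(\Pi[\ell,1/2])=\frac{D\ell^2-(\pi-\ell)/4}{1/2-\ell}.
\]
The numerator is strictly increasing in $\ell\geq0$ and vanishes at $\ell_c$. \qed

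\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}
Let $M(x)=2\int_0^xt\dd F_\alpha(t)=x^2(1-\alpha+4\alpha x-3\alpha x^2)$. By \eqref{eq:st} and the symmetry of $F_\alpha$ about $1/2$,
\[
s(\mu)=F_\alpha(\mu)+r\bigl[\mu^2M(1-\mu)-(1-\mu)^2M(\mu)\bigr]=F_\alpha(\mu)+r\alpha\mu J(\mu),
\]
where $J(\mu)=\mu(1-\mu)^2(1-2\mu)$. Since $J'=\chi$, we have $g'=\alpha T$. Also
\[
T'(\mu)=-4+r\bigl[\tfrac{11}8-24(\mu-\tfrac58)^2\bigr]<0,
\]
so $g$ is strictly concave. The weights in \eqref{eq:ratio} have mean $m=\E[\mu^2]/\pi\in[\pi,1]$. Jensen's inequality gives $U(\Pi)\leq\kappa\pi^2+\pi g(m)$, with equality exactly when $\Pi=\Pi[0,m]$. The only optimum is therefore $\Pi[0,y]$, where $y$ is the maximizer of $g$ on $[\pi,1]$. As $T(\pi)=K_P-K$ and $T(1)=-1-K<0$, this proves (i).

When $y>\pi$, differentiating $T(y)=0$ shows that $y_K<0$ and that $y_r$ has the sign of $\chi(y)$. The first fact, together with (i), gives (iii). The second gives (ii), because $T$ is strictly decreasing, $T(u)=K_+-K$, $T(v_*)=K_--K$, and $\chi$ is negative on $(u,v_*)$ and positive on $(0,u)\cup(v_*,1)$.

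Finally, the unique maximizer $y$ is continuous in $r$, so \eqref{eq:slope} gives $V_r=\alpha\pi J(y)$. This has the sign of $1/2-y$. It is positive under pooling, and otherwise has the sign of $-T(1/2)=K-(1-r/4)$. This proves (iv). \qed

\section{Proof of Proposition~\ref{prop:loss}}\label{app:loss}
Subscripts $1$ and $2$ refer to $r_1$ and $r_2$. Note that $\pi<a$.

\subsection{The sender}
Let $r=r_2$. Every threshold satisfies $t\geq a$ and $t(1-t)\geq ab$, and $1-2r_2ab\geq0$. By \eqref{eq:net} and Chebyshev's inequality,
\begin{align*}
U(\Pi)&\leq r_2\pi^2-(\kappa-r_2)\Var(\mu)+(1-2r_2ab)\Prb(\mu\geq a)\\
&\leq r_2\pi^2-\left[\kappa-r_2-\frac{1-2r_2ab}{(a-\pi)^2}\right]\Var(\mu).
\end{align*}
The bracket is positive by \eqref{eq:c1}. Pooling earns $r_2\pi^2$ and is thus the only optimum.

Now let $r=r_1$. Because $F$ has mean $1/2$, formula \eqref{eq:g} holds on $(0,a)$ and on $[b,1]$. So $g$ is negative on $(0,a)$, and it is strictly decreasing on $[b,1]$ because $(r_1-1)/(r_1+\kappa)<1/4$. By \eqref{eq:c2}, $bg(b)=1-r_1a^2-\kappa b^2>0$. Each $s_t$ is upper semicontinuous, since its jump at $t$ is $1-2r_1t(1-t)\geq0$, and so $g$ is upper semicontinuous by Fatou's lemma. Hence $g$ attains its maximum, and does so only in $[a,b]$. By \eqref{eq:ratio}, $\Pi[0,y]$ is optimal for any maximizer $y$, and every optimum is supported on $\{0\}\cup[a,b]$. Its mean is $\pi<a$, so it has an atom at zero and puts mass at least $\pi/b$ on the band. Moreover,
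\[
V_1\geq\kappa\pi^2+\pi g(b)>\kappa\pi^2>r_2\pi^2=V_2.
\]

\subsection{The receivers}
Fix $t\in[a,b]$ and any optimum at $r_1$, and take expectations under that optimum. Put $q=q(t,\mu)$ and $q_0=q(t,\pi)=2(1-t)\pi\leq2b\pi$. Since $q\leq2(1-t)\mu$, we have $\E q\leq q_0$. Also $q=0$ at $\mu=0$, and $q\geq2a^2$ on the band. Under pooling at $r_2$, the receiver inspects with probability $\lambda=r_2q_0$. By \eqref{eq:c3} and $a\leq b$,
\begin{equation}\label{eq:key}
\lambda\leq2r_2\pi b<2r_1a^2\leq r_1q(t,\mu)\leq1\qquad\text{for all }\mu\in[a,b].
\end{equation}
The three quantities in \eqref{eq:welfare} now compare as follows, using \eqref{eq:key} in the second line and \eqref{eq:c3} in the third:
\begin{align*}
\Lambda_1&=r_1\E q<r_2q_0=\Lambda_2,\\
L_1&=\E[q(1-r_1q/2)]<(1-\lambda/2)\,\E q\leq(1-\lambda/2)q_0=L_2,\\
E_1&\geq\frac{r_1}2(2a^2)^2\,\frac\pi b>\frac{r_2}2(2b\pi)^2\geq\frac{r_2}2q_0^2=E_2.
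\end{align*}

It remains to give the garbling. At $r_1$, conditional on $\mu$ and on the state, the receiver comes to know the state with probability $k(\mu)$, where $k(0)=1$ and $k(\mu)=r_1q(t,\mu)$ on the band. By \eqref{eq:key}, $k(\mu)>\lambda$. Whenever she knows the state, let her report it with probability $\lambda/k(\mu)$. In every other event let her report a blank. In each state the report reveals the state with probability $\lambda$ and is otherwise blank, which is exactly her final experiment at $r_2$. The garbling is strict because her final posterior equals $\pi$ with probability $1-\lambda>0$ at $r_2$ and with probability zero at $r_1$. \qed

\begin{thebibliography}{99}
\bibitem[Alonso and C\^amara(2016)]{AC2016}
Alonso, R., and O. C\^amara (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory} 165, 672--706.

\bibitem[Blackwell(1953)]{Blackwell1953}
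Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24(2), 265--272.

\bibitem[Cantelli(1929)]{Cantelli1929}
Cantelli, F. P. (1929). Sui confini della probabilit\`a. In \emph{Atti del Congresso Internazionale dei Matematici} (Bologna, 1928).

\bibitem[Doval and Smolin(2024)]{DS2024}
Doval, L., and A. Smolin (2024). Persuasion and welfare. \emph{Journal of Political Economy} 132(7). arXiv:2109.03061.

\bibitem[Gao and Ma(2026)]{GM2026}
Gao, Y., and Y. Ma (2026). Recommendations with costly verification. arXiv:2611.01195.

\bibitem[Gentzkow and Kamenica(2014)]{GK2014}
Gentzkow, M., and E. Kamenica (2014). Costly persuasion. \emph{American Economic Review} 104(5), 457--462.

\bibitem[Kamenica and Gentzkow(2011)]{KG2011}
Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101(6), 2590--2615.

\bibitem[Lukyanov and Safaryan(2026)]{LS2026}
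Lukyanov, G., and S. Safaryan (2026). Persuasion under the threat of verification. arXiv:2508.19682, version of 11 October 2026; first posted August 2025.

\bibitem[Matyskov\'a and Montes(2023)]{MM2023}
Matyskov\'a, L., and A. Montes (2023). Bayesian persuasion with costly information acquisition. \emph{Journal of Economic Theory} 211, 105678.

\bibitem[Pinelis(2010)]{Pinelis2010}
Pinelis, I. (2010). Between Chebyshev and Cantelli. arXiv:1011.6065.
\end{thebibliography}
\end{document}
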